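\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Distortion of countably branching trees]{The distortion of countably branching trees in an arbitrary Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distortion of the complete countably branching tree of height $h$ is determined, up to a factor independent of $h$, in every infinite-dimensional Banach space $X$. It is known to be bounded when the Szlenk index of $X$ exceeds $\omega$. In all other cases it is shown to be of order $1/\eps$, where $\eps$ is the largest scale at which the unit ball of $X^{**}$ survives $\log h$ Szlenk derivations. Neither reflexivity, nor separability, nor a power type estimate is assumed. In particular, the lower bound $\Omega(\log(h)^{1/p})$, proved by Baudier and Zhang under property $(\beta_p)$, holds if and only if $\Sz(X)\le\omega$ and $\Sz(X^*,\eps)=O(\eps^{-p})$. The formula is extended to weighted trees in which every branch is repeated infinitely often. Applications are given to nonlinear quotients and to compression rates, and all possible rates of growth of the distortion are identified.
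\end{abstract}

\maketitle

\section{Introduction}

The distortion of an injective map $f$ between metric spaces is the product $\lip(f)\lip(f^{-1})$, and $c_X(M)$ is the infimum of the distortions of the injective maps from $M$ into $X$. In this article $X$ is a Banach space, and all Banach spaces are real and infinite-dimensional. The space $M$ is a tree, most often the complete countably branching tree $T_h^\omega=\bigcup_{t=0}^h\N^t$ with its graph metric. Its distortion will be expressed through the following linear invariant.

\begin{defn}
Let $Z$ be a Banach space, $K\subset Z^*$ a weak$^*$-compact set, and $\eps>0$. The set $s_\eps(K)$ is obtained by removing from $K$ its relatively weak$^*$-open subsets of diameter at most $\eps$. We put $s_0(K)=K$, and for $k\ge1$
$$\eps_k(Z):=\sup\{\eps\ge0\colon s_\eps^k(B_{Z^*})\neq\emptyset\}.$$
\end{defn}

\noindent The non-increasing sequence $(\eps_k(Z))_k$ is the generalized inverse of the Szlenk function $\Sz(Z,\eps)$, the number of derivations $s_\eps$ needed to exhaust $B_{Z^*}$. Thus the Szlenk index satisfies $\Sz(Z)\le\omega$ exactly when $\eps_k(Z)\to0$, and $\Sz(Z,\eps)=O(\eps^{-p})$ exactly when $\eps_k(Z)=O(k^{-1/p})$. We refer to \cite{Lancien} for a survey.

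\medskip

Baudier, Kalton, and Lancien \cite{BKL} proved that $\sup_hc_X(T_h^\omega)<\infty$ if $\Sz(X)>\omega$ or $\Sz(X^*)>\omega$, and they obtained the converse for reflexive spaces. Perreau \cite{Perreau} extended the converse to quasi-reflexive spaces. These statements are qualitative. The quantitative theory starts with the theorem of Baudier and Zhang \cite{BZ}: if $X$ has an equivalent norm with Rolewicz's property $(\beta)$ of power type $p$, called $(\beta_p)$, then $c_X(T^\omega_h)=\Omega(\log(h)^{1/p})$, and this is attained by $\ell_p$. Baudier and Gartland \cite{BG} strengthened it to a Poincar\'e type inequality, umbel $p$-convexity, which also bounds compression rates and applies to nonlinear targets. Another metric proof is due to Malthaner \cite{Malthaner}. Since $(\beta_p)$ implies reflexivity, and since it only detects powers, it does not tell what the distortion is in a given Banach space.

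The purpose of this article is to answer that question. The main result, Theorem \ref{main}, states that for \emph{every} Banach space $X$ there is $c(X)>0$ such that
\begin{equation}\label{formula}
c(X)\ \le\ c_X(T_h^\omega)\cdot\max\big\{\eps_h(X),\ \eps_{\lceil\log_2h\rceil}(X^*)\big\}\ \le\ 40\qquad(h\ge2).
\end{equation}
If $\Sz(X)>\omega$ the maximum lies in $[1,2]$. If $\Sz(X)\le\omega$ its first term is negligible, and $c_X(T_{2^k}^\omega)\asymp1/\eps_k(X^*)$. The symbols $\lesssim$ and $\asymp$ hide constants that may depend on the space and on fixed exponents, but never on the tree.

\smallskip

Section \ref{lower} contains the lower bounds. They come from an inequality modelled on Markov convexity \cite{LNP} and umbel convexity. As in \cite{BKL}, the increments of an embedding are split into blocks of geometrically increasing lengths by iterated limits. As in \cite{Perreau}, the limits are taken in $X^{**}$ and two interlaced branches are compared. Two further steps lead to \eqref{formula}. The norming functionals are split as well, which removes any need for (quasi-)reflexivity, and the sequence $(\eps_k(X^*))_k$ is shown to be regular, which avoids a logarithmic loss.

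\smallskip

The matching embeddings are built in Section \ref{upper}. They rely on almost biorthogonal systems of the kind introduced in \cite{BKL}, but they spend one derivation of $B_{X^{**}}$ on each dyadic scale, where \cite{BKL} spends one on each level. The upper bound is then extended to countable weighted trees, with $h$ replaced by the inverse of the strong coloring parameter that Lee, Naor, and Peres \cite{LNP} used for embeddings into $L_p$. This carries the $\ell_p$-embedding of weighted trees from \cite{BZ}, which adapts one of Matou\v sek \cite{Matousek}, over to all Banach spaces. The bound is sharp for each tree whose branches are all repeated infinitely often. It is also shown that $c(X)$ cannot be replaced by an absolute constant.

\smallskip

Section \ref{app} collects applications. The Szlenk function of the dual is shown to be controlled under nonlinear quotients of spaces with Szlenk index $\omega$. The spaces satisfying the distortion bound of \cite{BZ}, or a compression bound as in \cite{BG}, are characterized. Finally, the possible orders of growth of $c_X(T_h^\omega)$ are listed. For example $\sqrt{\log h}/\log\log h$ occurs, while $\sqrt{\log h}\cdot\log\log h$ and $\log h$ do not.

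\section{Embeddability into spaces with Szlenk index $\omega$}\label{lower}

A weighted tree $T$ is always countable and rooted, has at least one edge, and has positive edge weights. Its vertices carry the path metric $\rho_T$. Replacing each edge by a segment of the same length gives a geodesic space $\widetilde T$. We write $|y|$ for the distance from $y\in\widetilde T$ to the root, $w\preceq u$ if $w$ lies between the root and $u$, and $(w,u]$ for the corresponding half-open segment. If $w$ is the last common ancestor of $u$ and $v$, then $(w,u]$ and $(w,v]$ are the \emph{legs} of the path from $u$ to $v$.

\subsection{Szlenk derivations and iterated limits}
A sequence $(a_0,\dots,a_{k-1})$ of non-negative numbers is called \emph{$Z$-admissible} if $s_{a_{k-1}}\cdots s_{a_0}(B_{Z^*})\ne\emptyset$. Deleting or decreasing terms preserves admissibility. Hence
\begin{equation}\label{rearr}
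\text{the $j$-th largest term of a $Z$-admissible sequence is at most $\eps_j(Z)$.}
\end{equation}
The derivations are monotone in $K$, commute with translations, and satisfy $s_{\lambda\eps}(\lambda K)=\lambda s_\eps(K)$. They are also \emph{local}: if $U$ is weak$^*$-open and $K\cap U\subset K'$, then $s^j_\eps(K)\cap U\subset s_\eps^j(K')$ for all $j$. The first lemma is standard (cf.\ \cite{Lancien}).

\begin{lemma}\label{basic}
For every Banach space $Z$ one has $\eps_1(Z)=2$ and
$$\tfrac1m\,\eps_j(Z)\le\eps_{jm}(Z)\le\eps_j(Z)\eps_m(Z)\qquad(j,m\ge1).$$
If $\Sz(Z)>\omega$, then $\eps_k(Z)\ge1$ for all $k$. If $\Sz(Z)\le\omega$, then $\eps_k(Z)\lesssim k^{-\alpha}$ for some $\alpha>0$.
\end{lemma}

\begin{proof}
Let $B=B_{Z^*}$. Every weak$^*$-neighborhood of $0$ contains a line, so $\eps_1(Z)=2$. If $z\in s_\eps^j(B)$, then $z+(m-1)B\subset s_\eps^j(mB)$, and by induction $s_\eps^{jm}(mB)\ne\emptyset$. This is the left inequality. If $\eps'>\eps_m(Z)$, locality gives $s_{\eps\eps'}^m(K)\subset s_\eps(K)$ for every $K$, which yields the right one. The remaining assertions follow, since $\eps_n(Z)<1$ implies that $\eps_{n^i}(Z)\le\eps_n(Z)^i$ decays geometrically in $i$.
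\end{proof}

For $Z=X^*$ the left inequality can be improved when $\Sz(X)\le\omega$. We use the theorem that such a space has an equivalent asymptotically uniformly smooth norm, that is, a norm for which
$$\sup_{\|x\|=1}\ \inf_{\dim(X/Y)<\infty}\ \sup_{y\in B_Y}\|x+ty\|=1+o(t)\qquad(t\to0),$$
where $Y$ runs over closed subspaces. It is proved in \cite{KOS} for separable spaces and in \cite{Raja} in general; see also \cite{DKLR}. The passage to the bidual in the next proof is an observation from \cite{LR}.

\begin{lemma}[Regularity lemma]\label{regular}
If $\Sz(X)\le\omega$, there is $\theta\in(0,1)$ such that $\eps_j(X^*)\lesssim m^\theta\eps_{jm}(X^*)$ for all $j,m\ge1$.
\end{lemma}

\begin{proof}
Renorming changes $\eps_k(X^*)$ by a factor bounded independently of $k$, so we may assume that $X$ is asymptotically uniformly smooth. Then there is $R_0\ge1$ with the following property. For every $x\in X$ with $R:=\|x\|\ge R_0$ there is a closed finite-codimensional subspace $Y$ such that $\|x+y\|\le R+\frac18$ for $y\in3B_Y$. By Goldstine's theorem the same holds for $y\in3B_{Y^{\perp\perp}}$.

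Let $B=B_{X^{**}}$ and $z\in s_\eps^j(B)$. Given $x$ and $Y$ as above, let $P$ be a projection on $X$ with kernel $Y$. The finite rank projection $P^{**}$ has kernel $Y^{\perp\perp}$, and $U=\{w\colon\|P^{**}(w-z)\|<\frac18\}$ is a weak$^*$-open neighborhood of $z$. For $w\in B\cap U$ the vector $w-z$ is within $\frac18$ of $3B_{Y^{\perp\perp}}$, so $\|x+w-z\|\le R+\frac14$. By locality $x\in s^j_\eps((R+\frac14)B)$. The sphere of radius $R$ in $X$ is weak$^*$-dense in $RB$, and therefore
$$RB\subset s_\eps^j\big((R+\tfrac14)B\big)\qquad(R\ge R_0).$$
Fix an integer $n\ge4R_0$. Iterating $n$ times gives $s_\eps^{jn}(\frac n2B)\ne\emptyset$. Thus $\eps_j(X^*)\le\frac n2\eps_{jn}(X^*)$ for every $j$, and the lemma follows with $\theta=\log_n(n/2)$.
\end{proof}

Put $S_{p,k}(X^*):=\sup\{\sum_{l=0}^ka_l^p\colon(a_0,\dots,a_k)\text{ is $X^*$-admissible}\}$. If $\Sz(X)\le\omega$ and $1<p<1/\theta$, then \eqref{rearr} and Lemma \ref{regular} give
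\begin{equation}\label{Spk}
S_{p,k}(X^*)\le\sum_{j=1}^{k+1}\eps_j(X^*)^p\lesssim\eps_k(X^*)^p\sum_{j=1}^{k+1}\lceil k/j\rceil^{\theta p}\lesssim k\,\eps_k(X^*)^p.
\end{equation}

Admissible sequences arise from iterated limits. Fix an ultrafilter on a set $\Omega$. For a bounded map $F\colon\Omega^h\to Z^*$ and $0\le j\le h$, let
$$E_jF(\xi_1,\dots,\xi_h):=\lim_{\zeta_{j+1}}\cdots\lim_{\zeta_h}F(\xi_1,\dots,\xi_j,\zeta_{j+1},\dots,\zeta_h),$$
with weak$^*$-limits along the ultrafilter. Put $E_j=E_0$ for $j<0$. Then $E_iE_j=E_{\min\{i,j\}}$. The same notation applies to scalar functions, for which we write $E$ instead of $E_0$.

\begin{lemma}\label{limits}
Let $F\colon\Omega^h\to B_{Z^*}$ and $h\ge j_0\ge j_1\ge\dots\ge j_k$. If $a_i=E\|E_{j_i}F-E_{j_{i+1}}F\|$, then $(a_0/2,\dots,a_{k-1}/2)$ is $Z$-admissible.
\end{lemma}

\begin{proof}
The sets $A\subset\Omega^h$ with $E\one_A=1$ form an ultrafilter, to which ``almost everywhere'' refers. Let $K_0=B_{Z^*}$ and $K_{i+1}=s_{a_i/2}(K_i)$. We show by induction that $E_{j_i}F\in K_i$ almost everywhere. This is clear for $i=0$. Assume it for $i$. For almost every $\xi$, the point $z=E_{j_{i+1}}F(\xi)$ is then a weak$^*$-limit of values of $E_{j_i}F$ that belong to $K_i$, so $z\in K_i$. If $a_i>0$, then $\|E_{j_i}F-E_{j_{i+1}}F\|>a_i/2$ almost everywhere, so these values may be taken at distance more than $a_i/2$ from $z$. In either case $z\in K_{i+1}$.
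\end{proof}

\subsection{Complete countably branching trees}
Fix a free ultrafilter $\mathcal U$ on $\N$. For a Lipschitz map $f\colon T_h^\omega\to X$ and $0\le u<b\le h$, put
$$\sigma_f(u,b):=\lim_{n_1}\lim_{m_1}\cdots\lim_{n_b}\lim_{m_b}\|f(n_1,\dots,n_b)-f(n_1,\dots,n_u,m_{u+1},\dots,m_b)\|,$$
with all limits along $\mathcal U$. For $u<0$ let $\sigma_f(u,b)=\sigma_f(0,b)$. This number measures the separation, at level $b$, of two interlaced branches that part at level $u$.

\begin{proposition}\label{poincare}
Assume that $\Sz(X)\le\omega$ and let $p\in(1,\infty)$. There is $C=C(X,p)$ such that for every $h=2^k$ and every $1$-Lipschitz map $f\colon T_h^\omega\to X$,
$$\sum_{L=0}^k\frac1h\sum_{b=1}^h\Big(\frac{\sigma_f(b-2^L,b)}{2^L}\Big)^p\le C\,S_{p,k}(X^*).$$
\end{proposition}

\begin{proof}
Let $q$ be the exponent conjugate to $p$. By Lemma \ref{basic} there is $\alpha\in(0,1/q)$ with $\eps_j(X)\lesssim j^{-\alpha}$. We use the operators $E_j$ for $\Omega=\N^2$, with variables $\xi_t=(n_t,m_t)$ and the ultrafilter given by $\lim_{n,\mathcal U}\lim_{m,\mathcal U}$. Limits of $X$-valued maps are taken in $X^{**}$, and limits of $X^*$-valued maps are taken in $X^*$.

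Put $d_{-1}=0$ and $d_l=2^l$ for $l\ge0$. For $1\le t\le h$ and $0\le l\le k$, let
$$x_t=f(n_1,\dots,n_t)-f(n_1,\dots,n_{t-1}),\qquad a_l(t)=E\|E_{t-d_{l-1}}x_t-E_{t-d_l}x_t\|.$$
By Lemma \ref{limits} with $Z=X^*$,
\begin{equation}\label{budget}
\sum_{l=0}^ka_l(t)^p\le2^pS_{p,k}(X^*)\qquad(1\le t\le h).
\end{equation}

Fix $L$ and $b$, and let $u=\max\{b-2^L,0\}$ and $I=\{u+1,\dots,b\}$. Let $x_t'$ be obtained from $x_t$ by substituting $m_j$ for $n_j$ whenever $j>u$, and put $\Delta_t=x_t-x_t'$. On functions of $(n_1,\dots,n_h)$ this substitution commutes with every $E_j$. In particular $E_j\Delta_t=0$ for $j\le u$. For $t\in I$ we have $t-d_L\le u$. Hence $E_{t-d_L}\Delta_t=0$, and by telescoping
\begin{equation}\label{tail}
E\|E_{t-d_{l-1}}\Delta_t\|\le2\sum_{i=l}^La_i(t)\qquad(t\in I,\ 0\le l\le L).
\end{equation}

Choose $g\colon\Omega^h\to B_{X^*}$ that norms $\sum_{t\in I}\Delta_t$ at every point, and let
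$$g_j=E_jg,\qquad\gamma_l(t)=E\|g_{t-d_{l-1}}-g_{t-d_l}\|.$$
The map $\Delta_t$ takes its values in $X$ and depends only on $\xi_1,\dots,\xi_t$. So $E\langle\Delta_t,g\rangle=E\langle\Delta_t,g_t\rangle$. On the other hand, if a bounded $X^*$-valued map $G$ depends only on $\xi_1,\dots,\xi_j$, then $E\langle\Delta_t,G\rangle=E\langle E_j\Delta_t,G\rangle$. Apply this to each term of
$$g_t=g_{t-d_L}+\sum_{l=0}^L(g_{t-d_{l-1}}-g_{t-d_l}).$$
The first term contributes $0$. Since $E$ is multiplicative on bounded scalar functions, \eqref{tail} gives
\begin{equation}\label{pairing}
\sigma_f(u,b)=\sum_{t\in I}E\langle\Delta_t,g_t\rangle\le2\sum_{0\le l\le i\le L}\ \sum_{t\in I}\gamma_l(t)a_i(t).
\end{equation}

A residue class modulo $2^l$ meets $I$ in at most $2^{L-l}$ points $t$, and the corresponding intervals $(t-d_l,t-d_{l-1}]$ are disjoint. By Lemma \ref{limits} with $Z=X$, the corresponding numbers $\gamma_l(t)/2$ are terms of a single $X$-admissible sequence. Therefore, by \eqref{rearr},
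$$2^{-L}\sum_{t\in I}\gamma_l(t)^q\le2^{l-L}\sum_{j=1}^{2^{L-l}}(2\eps_j(X))^q\lesssim2^{-\alpha q(L-l)}.$$
Use H\"older's inequality in \eqref{pairing} and sum over $l$ to get
$$\frac{\sigma_f(u,b)}{2^L}\lesssim\sum_{i=0}^L2^{-\alpha(L-i)}\Big(2^{-L}\sum_{t\in I}a_i(t)^p\Big)^{1/p}.$$
The weights $2^{-\alpha(L-i)}$ have a bounded sum, so by convexity
$$\Big(\frac{\sigma_f(u,b)}{2^L}\Big)^p\lesssim\sum_{i=0}^L2^{-\alpha(L-i)}\,2^{-L}\sum_{t\in I}a_i(t)^p.$$
For fixed $L$, each $t$ belongs to $I$ for at most $2^L$ values of $b$. Summing over $b$ and then over $L$, we obtain at most a constant multiple of $\sum_{t=1}^h\sum_{i=0}^ka_i(t)^p$. Now \eqref{budget} concludes the proof.
\end{proof}

\begin{theorem}\label{treelower}
If $\Sz(X)\le\omega$, then $c_X(T_h^\omega)\gtrsim1/\eps_{\lceil\log_2h\rceil}(X^*)$ for $h\ge2$.
\end{theorem}

\begin{proof}
Lemma \ref{basic} gives $\eps_k(X^*)\le2\eps_{k+1}(X^*)$, so it is enough to treat $h=2^k$. Let $f$ be an embedding with $\lip(f)=1$ and distortion $D$. Then $\sigma_f(b-2^L,b)\ge2^{L+1}/D$ whenever $b\ge2^L$. For each $L<k$ this covers at least half of the values of $b$. Fix $p\in(1,1/\theta)$. Proposition \ref{poincare} and \eqref{Spk} give $kD^{-p}\lesssim k\,\eps_k(X^*)^p$.
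\end{proof}

\subsection{Saturated weighted trees}
An edge coloring of a weighted tree is \emph{monotone} if each color class is a finite or infinite path moving away from the root. Following \cite{LNP}, it is \emph{$\delta$-strong} if it is monotone and, for all vertices $u\ne v$, at least half of the length of the path from $u$ to $v$ lies in color classes that meet this path in length at least $\delta\rho_T(u,v)$.

\begin{defn}
Let $k(T)$ be the least $k\ge1$ such that $T$ has a $2^{-k}$-strong coloring, with $k(T)=\infty$ if there is none. The tree $T$ is \emph{saturated} if, for every vertex $v$ and every child $w$ of $v$, infinitely many children $w'$ of $v$ have the following property: the edges $vw$ and $vw'$ have the same weight, and the subtrees rooted at $w$ and $w'$ are isomorphic as rooted weighted trees.
\end{defn}

A complete countably branching tree, of finite or infinite height, is saturated as soon as its weights depend only on the level. For unit weights $k(T_h^\omega)=\log_2h+O(1)$.

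\begin{theorem}\label{weightedlower}
Assume that $\Sz(X)\le\omega$. If $T$ is saturated and $1\le k<k(T)$, then $c_X(T)\gtrsim1/\eps_k(X^*)$.
\end{theorem}

\begin{proof}
Let $f\colon T\to X$ have $\lip(f)=1$ and distortion $D$. Since $\eps_k(X^*)\ge2/k$, we may assume that $k\ge128$ and $8D\le2^{k/2}$. Put $h=2^k$.

The coloring in which all edges have different colors is not $2^{-k}$-strong. After rescaling $T$ and $f$, there is thus a path of length $h$ on which the edges of weight less than $1$ have total weight more than $h/2$. On one of its legs they have total weight more than $h/4$. Let $v_0\prec\dots\prec v_N$ be the vertices of that leg, and put
$$\lambda_j=\rho_T(v_0,v_j),\qquad G=\{\lfloor\lambda_j\rfloor+1\colon0\le j<N\}\subset\{1,\dots,h\}.$$
The edges of weight less than $1$ that start in a given interval $[t-1,t)$ have total weight at most $2$. Hence $|G|\ge h/8$.

By saturation $T$ contains a copy of the graph $T_N^\omega$, rooted at $v_0$, whose $j$-th level is at distance $\lambda_j$ from $v_0$. For $(n_1,\dots,n_t)\in T_h^\omega$, travel from $v_0$ in this copy for a distance $\min\{t,\lambda_N\}$, choosing at level $j$ the child numbered $n_{\lfloor\lambda_j\rfloor+1}$. The endpoint defines a $1$-Lipschitz map $\psi\colon T_h^\omega\to\widetilde T$. Extend $f$ affinely to the edges and let $F=f\circ\psi$, which is $1$-Lipschitz.

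Consider the pairs $(b,L)$ with $b\in G$ and $k/2\le L\le k$. There are at least $kh/16$ of them. Call such a pair \emph{good} if there is $b'\in G\cap(b-2^L,b-2^{L-1}]$. In that case, take two elements of $\N^b$ that differ in the coordinate $b'$. Their routes part at distance less than $b'$ from $v_0$. Choose $j<N$ with $\lambda_j\in[b-1,b)$. The vertices of level $j$ on the two routes are at distance at least $2^L-2$ from each other, and within distance $1$ of the respective endpoints. Therefore
\begin{equation}\label{good}
\sigma_F(b-2^L,b)\ge\frac{2^L-2}D-2\ge\frac{2^L}{2D}.
\end{equation}

Split $\{-h+1,\dots,h\}\setminus G$ into maximal intervals of integers. If $(b,L)$ is not good, one of these intervals $\Gamma$ satisfies $|\Gamma|\ge2^{L-1}$ and $0<b-\max\Gamma\le2^{L-1}$. A given $\Gamma$ accounts for at most $2|\Gamma|$ pairs, so at most $4h$ pairs are not good. At least $kh/32$ pairs therefore satisfy \eqref{good}. For a fixed $p\in(1,1/\theta)$, Proposition \ref{poincare} and \eqref{Spk} again give $kD^{-p}\lesssim k\,\eps_k(X^*)^p$.
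\end{proof}

\section{Optimal embeddings of infinite trees}\label{upper}

The next lemma is a variant of the construction in \cite[Section 2]{BKL}. It allows derivations of different sizes and does not need separability.

\begin{lemma}\label{system}
Let $(a_0,\dots,a_{k-1})$ be $Z$-admissible, and let $\eta>0$, $\bar y\in Z$, $\bar z\in Z^*$. Let $\Lambda$ be a countable unweighted tree of height at most $k$ with root $o$. Then there are $z_\mu\in B_{Z^*}$ $(\mu\in\Lambda)$ and $y_\nu\in B_Z$ $(\nu\in\Lambda\setminus\{o\})$ such that for all $\mu$ and $\nu$,
$$\Big|\langle z_\mu,y_\nu\rangle-\frac{a_{k-|\nu|}}5\one_{\nu\preceq\mu}\Big|\le\eta,\qquad\langle\bar z,y_\nu\rangle=0,\qquad|\langle z_\mu-z_o,\bar y\rangle|\le\eta.$$
If $Z=X^*$, one can arrange that $z_\mu\in B_X$ whenever $|\mu|=k$.
\end{lemma}

\begin{proof}
Let $K_0=B_{Z^*}$ and $K_{j+1}=s_{a_j}(K_j)$. Enumerate $\Lambda$ in a sequence in which parents precede their children. We choose $z_\mu\in K_{k-|\mu|}$ in this order, starting with any $z_o\in K_k$.

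Suppose that the next vertex is $\nu$, with parent $\mu$. Put $a=a_{k-|\nu|}$ and $K=K_{k-|\nu|}$, so that $z_\mu\in s_a(K)$. Let $F$ be the span of $\bar z$ and of the $z$'s already chosen. Let $U$ be the set of $z\in Z^*$ such that $|\langle z-z_\mu,y\rangle|<\eta/k$ for $y=\bar y$ and for all the $y$'s already chosen.

Assume that $a>0$. There is a net $(w_\beta)$ in $K\cap U$ that converges weak$^*$ to $z_\mu$, with $\|w_\beta-z_\mu\|>a/2$. Suppose that $d(w_\beta,F)\le a/5$ for all $\beta$. Along a subnet, nearest points in $F$ converge in norm to some $w$. Then $\|z_\mu-w\|\le a/5$ by weak$^*$ lower semicontinuity, and $\limsup\|w_\beta-z_\mu\|\le2a/5$ along that subnet, a contradiction. So $K$ meets the set $U'=\{z\in U\colon d(z,F)>a/5\}$. Choose $z_\nu\in K\cap U'$. As $F$ is weak$^*$-closed,
$$d(z,F)=\sup\{\langle z,y\rangle\colon y\in B_Z\cap F_\perp\}.$$
Hence there is $y_\nu\in B_Z\cap F_\perp$ with $\langle z_\nu,y_\nu\rangle=a/5$. If $a=0$, put $U'=U$, choose $z_\nu\in K\cap U'$, and let $y_\nu=0$. In both cases $U'$ is weak$^*$-open. So if $Z=X^*$ and $|\nu|=k$, Goldstine's theorem lets us take $z_\nu\in B_X$.

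The last two properties are immediate. For the first, given $\mu$ and $\nu$, let $\mu'\preceq\mu$ be the last vertex on the path from $o$ to $\mu$ that is enumerated no later than $\nu$. Then $|\langle z_\mu-z_{\mu'},y_\nu\rangle|\le\eta$. If $\nu\preceq\mu$, then $\mu'=\nu$. Otherwise $\mu'$ comes before $\nu$, and $\langle z_{\mu'},y_\nu\rangle=0$.
\end{proof}

For a weighted tree $T$ and $l\in\Z$, an \emph{$l$-cell} is a connected component of one of the sets $\{y\in\widetilde T\colon n2^l<|y|\le(n+1)2^l\}$, $n\ge0$. There are countably many $l$-cells, and each lies in a unique $(l+1)$-cell. Cells with different indices $l$ are regarded as distinct objects.

\begin{proposition}\label{scales}
Let $(a_0,\dots,a_{k-1})$ be $X^*$-admissible, $h\ge1$, and $\eta>0$. There is a $1$-Lipschitz map $f\colon T_h^\omega\to X$ such that for $0\le l<k$,
$$\rho_{T_h^\omega}(u,v)\ge2^{l+2}-3\quad\Longrightarrow\quad\|f(u)-f(v)\|\ge\tfrac15a_l2^l-2h\eta.$$
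\end{proposition}

\begin{proof}
Let $\Lambda$ consist of a root $o$ and of the $l$-cells for $0\le l<k$. The parent of an $l$-cell is the $(l+1)$-cell containing it, or $o$ if $l=k-1$. An $l$-cell has height $k-l$ in $\Lambda$, and the $0$-cells are the half-open edges of $T_h^\omega$. Apply Lemma \ref{system} with $Z=X^*$. Let $f(v)$ be the sum of the vectors $z_e\in B_X$ over the edges $e$ between the root and $v$. This map is $1$-Lipschitz.

If $u$ and $v$ are at distance at least $2^{l+2}-3$, one of the legs has length at least $2^{l+1}-1$. It therefore contains a segment running from a level $n2^l$ to the level $(n+1)2^l$. The $l$-cell $A$ containing these $2^l$ edges contains no other edge of the path from $u$ to $v$. Thus $|\langle f(u)-f(v),y_A\rangle|\ge\frac15a_l2^l-2h\eta$.
\end{proof}

\begin{theorem}\label{main}
For every Banach space $X$ there is $c(X)>0$ such that for all $h\ge2$,
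$$c(X)\le c_X(T_h^\omega)\cdot\max\big\{\eps_h(X),\eps_{\lceil\log_2h\rceil}(X^*)\big\}\le40.$$
If $\Sz(X)>\omega$, then $c_X(T_h^\omega)\le10$. If $\Sz(X)\le\omega$, then
$$c_X(T_h^\omega)\asymp\frac1{\eps_{\lceil\log_2h\rceil}(X^*)}.$$
\end{theorem}

\begin{proof}
Let $k=\lceil\log_2h\rceil$ and $0<\eps<\eps_k(X^*)$, and apply Proposition \ref{scales} with all $a_l=\eps$. Let $u\ne v$ be at distance $d\le2^{k+1}$. The largest $l\ge0$ with $2^{l+2}-3\le d$ satisfies $l<k$ and $2^l>d/8$. So $\|f(u)-f(v)\|\ge(\eps/40-2h\eta)d$. It follows that $c_X(T_h^\omega)\le40/\eps_k(X^*)$.

The second embedding is the one of \cite{BKL}. Let $0<\eps<\eps_h(X)$, apply Lemma \ref{system} with $Z=X$, $\Lambda=T_h^\omega$ and all $a_l=\eps$, and put $f(v)=\sum_{o\ne\nu\preceq v}y_\nu$. If the longer leg ends at $u$, then $\langle z_u,f(u)-f(v)\rangle\ge(\eps/10-\eta)d$. Hence $c_X(T_h^\omega)\le10/\eps_h(X)$.

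If $\Sz(X)>\omega$, then $\eps_h(X)\ge1$ and the lower bound is trivial. Otherwise it is Theorem \ref{treelower}.
\end{proof}

\begin{rem}
The constant $c(X)$ has to depend on $X$. Let $1<p<2$ and let $q$ be its conjugate. Bourgain's embedding \cite{Bourgain}, adapted to $\ell_p$, is
$$f(v)=\sum_{\emptyset\ne w\preceq v}(|v|-|w|+1)^{1/q}e_w.$$
It satisfies $\lip(f)^p\le\sum_{n=1}^h(n^{1/q}-(n-1)^{1/q})^p\le2+q^{-p}\ln h$. For legs of lengths $m$ and $m'$ one has $\|f(u)-f(v)\|^p\ge(m^p+m'^p)/p$, so $\lip(f^{-1})\le4$. In $\ell_p$ the derivation $s_\eps$ lowers the $p$-th power of the radius of a ball by at least $(\eps/2)^p$. Thus $\eps_k(\ell_p^*)\le2k^{-1/p}$, and likewise $\eps_h(\ell_p)\le2h^{-1/q}$. Letting $h\to\infty$ gives $c(\ell_p)\le8/q$, which tends to $0$ as $p\to1$.
\end{rem}

A weighted tree may involve infinitely many scales. They will be grouped into blocks of $k(T)$ consecutive scales, and a strong coloring will ensure that each point needs only five blocks.

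\begin{theorem}\label{weighted}
Let $X$ be a Banach space and $T$ a weighted tree with $k=k(T)<\infty$. Then
$$c_X(T)\cdot\max\{\eps_{2^k}(X),\eps_k(X^*)\}\le10^5.$$
If $T$ is saturated, the left-hand side is at least a positive constant that depends only on $X$.
\end{theorem}

\begin{proof}
The lower bound is trivial if $k=1$ or $\Sz(X)>\omega$. Otherwise it follows from Theorem \ref{weightedlower}, because $\eps_{k-1}(X^*)\le2\eps_k(X^*)$.

For the upper bound, let $0<\eps<\max\{\eps_{2^k}(X),\eps_k(X^*)\}$ and $\eta>0$, and fix a unit vector $\bar x\in X$. For $i\in\Z$ let $V_i$ be the set of $ik$-cells, and let $V$ be the disjoint union of the $V_i$.

\begin{claim}\label{vectors}
There are $x_\nu\in B_X$ $(\nu\in V)$ with the following property. Let $ik\le l<(i+1)k$, and let $J=(y,y']$ be a segment contained in an $l$-cell $A$. Then there are $g\in B_{X^*}$ and a set $W\subset V_i$ of cells that lie in $A$ and cover $J$, such that
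$$|g(\bar x)|\le\eta\qquad\text{and}\qquad\big|g(x_\nu)-\tfrac\eps{10}\one_W(\nu)\big|\le\eta\quad(\nu\in V).$$
\end{claim}

\begin{proof}[Proof of Claim \ref{vectors}]
Suppose first that $\eps<\eps_k(X^*)$. Let $\Lambda$ consist of a root $o$ and of all cells. The parent of an $l$-cell is $o$ if $k$ divides $l+1$, and the $(l+1)$-cell containing it otherwise. The vertices of height $k$ are the elements of $V$. Apply Lemma \ref{system} to the constant sequence $\eps$, with $Z=X^*$ and $\bar z=\bar x$. Take $x_\nu=z_\nu$, $g=\frac12y_A$, and $W=\{\nu\in V_i\colon\nu\subset A\}$.

Suppose now that $\eps<\eps_{2^k}(X)$. Let $\Lambda=\{o\}\cup V$. The parent of $\nu\in V_i$ is the $ik$-cell that immediately precedes $\nu$ on the way from the root of $T$, provided that it exists and lies in the same $(i+1)k$-cell as $\nu$. Otherwise the parent is $o$. This tree has height at most $2^k$. Apply Lemma \ref{system} to the constant sequence $\eps$, with $Z=X$ and $\bar y=\bar x$, and take $x_\nu=y_\nu$. Let $W$ be the set of $ik$-cells that meet $J$. They form a path in $\Lambda$ moving away from $o$. If $\mu$ is its last vertex and $\mu'$ is the parent of its first vertex, then $g=\frac12(z_\mu-z_{\mu'})$ works.
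\end{proof}

A point $y\in\widetilde T$ other than the root $r$ lies in a unique half-open edge. Let $\tau(y)>0$ be the distance from $y$ to the initial vertex of the color class of this edge, and let $\nu_i(y)$ be the $ik$-cell containing $y$. Say that $i$ is \emph{active} at $y$ if
$$2^{(i-1)k}<\tau(y)\le2^{(i+4)k}.$$
Exactly five integers are active at each point. Define
$$f(v)=18|v|\,\bar x+\int_{(r,v]}\ \sum_{i\text{ active at }y}x_{\nu_i(y)}\,dy.$$
The integrand is bounded, measurable and countably valued, and $\lip(f)\le23$.

Let $u\ne v$ be vertices with last common ancestor $w$, and let $d=\rho_T(u,v)$. If $\big||u|-|v|\big|\ge d/3$, then $\|f(u)-f(v)\|\ge6d-5d\ge\eps d/2$.

Otherwise both legs are longer than $d/3$. At most one of them meets a color class that starts strictly before $w$. Say that $(w,u]$ does not, and let $m$ be its length. Then $\tau\le m$ on $(w,u]$. At least half of this leg is covered by monochromatic segments of length at least $2^{-k}m$. The halves of these segments that are farther from the root form a set $S\subset(w,u]$ of length at least $m/4$, on which $2^{-k-1}m\le\tau\le m$. Choose $l$ and $i$ with
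$$m/16<2^l\le m/8,\qquad ik\le l<(i+1)k.$$
On $S$ we have $2^{l+2-k}\le\tau<2^{l+4}$, so $i$ is active at every point of $S$.

The $l$-cells cut $(w,u]$ into at most $17$ segments, and the first one has length at most $m/8$. One of the others, say $J$, therefore meets $S$ in length at least $m/128$. The $l$-cell $A$ containing $J$ is connected and does not contain $w$, so it misses $(w,v]$. The functional $g$ from Claim \ref{vectors} now gives
$$\|f(u)-f(v)\|\ge g(f(u)-f(v))\ge\frac\eps{10}\cdot\frac m{128}-23\eta d\ge\Big(\frac\eps{3840}-23\eta\Big)d.$$
Since $\eta$ is arbitrary, $c_X(T)\le23\cdot3840/\eps\le10^5/\eps$.
\end{proof}

\begin{rem}
The lower bound fails without saturation, since all locally finite trees embed into $(\sum_n\ell_\infty^n)_{\ell_2}$ with uniformly bounded distortion \cite{BL}. For a saturated tree $T$ and a space with $\Sz(X),\Sz(X^*)\le\omega$, Theorems \ref{weightedlower} and \ref{weighted} show that $c_X(T)<\infty$ if and only if $k(T)<\infty$.
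\end{rem}

\section{Applications}\label{app}

\subsection{The Szlenk function of the dual under nonlinear quotients}
We refer to \cite[Section 4.1]{BZ} for the definitions of uniform and coarse quotient maps. Let $X$ and $Y$ be Banach spaces, and suppose that there is a uniform or coarse quotient map from a subset of $X$ to $Y$ that is Lipschitz for large distances. It is proved there that for some $k_0\ge0$,
\begin{equation}\label{transfer}
c_X(T_{2^k}^\omega)=O\big(c_Y(T^\omega_{2^{k+k_0}})\big).
\end{equation}
By rescaling, \eqref{transfer} also holds if $Y$ coarse Lipschitz embeds into $X$.

\begin{corollary}
In any of these situations, if $\Sz(X)\le\omega$, then $\eps_k(Y^*)=O(\eps_k(X^*))$. If moreover $\Sz(X^*)\le\omega$, then $\Sz(Y)\le\omega$ and $\Sz(Y^*)\le\omega$.
\end{corollary}

\begin{proof}
Theorem \ref{main} and \eqref{transfer} give $\eps_{k+k_0}(Y^*)=O(\eps_k(X^*))$, and Lemma \ref{basic} gives $\eps_k(Y^*)\le(k_0+1)\eps_{k+k_0}(Y^*)$. If also $\Sz(X^*)\le\omega$, then $\eps_k(Y^*)\to0$ and $c_Y(T_h^\omega)$ is unbounded. The latter forces $\Sz(Y)\le\omega$.
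\end{proof}

\subsection{Metric characterizations}
The next statement follows at once from Theorem \ref{main}. Its first part contains the non-embeddability theorems of \cite{BKL} and \cite{Perreau}. Its second part replaces the hypothesis $(\beta_p)$ of \cite{BZ} by a necessary and sufficient one.

\begin{corollary}\label{charac}
Let $X$ be a Banach space and $p\in(1,\infty)$.
\begin{enumerate}[(i)]
\item $\sup_hc_X(T_h^\omega)=\infty$ if and only if $\Sz(X)\le\omega$ and $\Sz(X^*)\le\omega$.
\item $c_X(T_h^\omega)=\Omega(\log(h)^{1/p})$ if and only if $\Sz(X)\le\omega$ and $\Sz(X^*,\eps)=O(\eps^{-p})$.
\end{enumerate}
\end{corollary}

For example, the James space $J_p$ is not reflexive, so it has no equivalent norm with property $(\beta)$. But $J_p$ and $J_p^*$ have equivalent asymptotically uniformly smooth norms of power types $p$ and $p/(p-1)$ respectively (see \cite[Section 5]{Perreau}), which gives the two conditions in (ii). Since $J_p$ contains $\ell_p$, we get $c_{J_p}(T_h^\omega)\asymp\log(h)^{1/p}$.

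The range of validity of the compression estimate of \cite[Theorem B]{BG}, in its uniform discrete form, can be determined in the same way. For $f\colon T_h^\omega\to X$ let $\comp_f(t)=\inf\{\|f(u)-f(v)\|\colon\rho_{T_h^\omega}(u,v)\ge t\}$.

\begin{corollary}
Let $X$ be a Banach space and $p\in(1,\infty)$. The following are equivalent.
\begin{enumerate}[(i)]
\item The sums $\sum_{l=1}^k(2^{-l}\comp_f(2^l))^p$ are bounded over all $k$ and all $1$-Lipschitz maps $f\colon T_{2^k}^\omega\to X$.
\item $\Sz(X)\le\omega$, and the $X^*$-admissible sequences are bounded in $\ell_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $b\ge2^L$ one has $\sigma_f(b-2^L,b)\ge\comp_f(2^{L+1})$. So (ii) implies (i) by Proposition \ref{poincare}. Conversely, (i) makes $c_X(T_h^\omega)$ unbounded, so $\Sz(X)\le\omega$. Given an admissible sequence $(a_0,\dots,a_{k-1})$, apply (i) to the map of Proposition \ref{scales} with $h=2^{k+1}$, and let $\eta\to0$.
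\end{proof}

\subsection{The possible rates of growth}

\begin{theorem}\label{rates}
Let $\varphi\colon\N\to[1,\infty)$ be non-decreasing. There is a Banach space $X$ with $c_X(T^\omega_{2^k})\asymp\varphi(k)$ if and only if there are $C\ge1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{phi}
C^{-1}\varphi(j)\varphi(m)\le\varphi(jm)\le Cm^\theta\varphi(j)\qquad(j,m\ge1).
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{main} and Lemmas \ref{basic} and \ref{regular}. Assume \eqref{phi}. If $\varphi$ is bounded, take $X=\ell_1$. Otherwise normalize $\varphi(1)=1$. From now on implicit constants depend only on $\varphi$.

There is $m_0$ with $\varphi(jm_0)\ge2\varphi(j)$ for all $j$. Together with \eqref{phi}, this shows that $\varphi(j)\lesssim\varphi(k)$ is equivalent to $j\lesssim k$. For $0<t\le1$ let $N(t)=\max\{k\colon\varphi(k)\le1/t\}$, so that $\varphi(N(t))\asymp1/t$. With $r=1/\theta>1$, the inequalities \eqref{phi} become
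$$s^{-r}N(t)\lesssim N(st)\lesssim N(s)N(t)\qquad(0<s,t\le1).$$
It follows that the convex function
$$M(t)=c\int_0^t\ \sup_{0<s\le\min\{u,1\}}\frac1{sN(s)}\,du,$$
where $c$ is chosen so that $M(1)=1$, is equivalent to $1/N(t)$ on $(0,1]$. Hence
\begin{equation}\label{orlicz}
M(s)M(t)\lesssim M(st)\lesssim s^rM(t)\qquad(0<s,t\le1).
\end{equation}

Let $X$ be the Orlicz sequence space $\ell_M$. By \eqref{orlicz} its indices lie in $(1,\infty)$, so it is reflexive and its unit vectors form a $1$-unconditional basis \cite[Chapter 4]{LT}. Also by \eqref{orlicz}, every $x\in B_X$ satisfies
$$M(\|x\|)\lesssim\sum_nM(|x(n)|)\lesssim\|x\|^r.$$
The left inequality gives $\sum_iM(\|x_i\|)\lesssim1$ for disjointly supported vectors whose sum is in $B_X$. The right one gives an upper $r$-estimate for disjointly supported vectors in $X$, and hence a lower $r/(r-1)$-estimate in $X^*$.

Let $Y$ be $X$ or $X^*$, and suppose that $s_\eps^k(B_Y)\ne\emptyset$. Starting from $z_0\in s_\eps^k(B_Y)$, choose $z_i\in s_\eps^{k-i}(B_Y)$ with $\|z_i-z_{i-1}\|>\eps/2$ and with $z_i$ very close to $z_{i-1}$ on a long initial interval of coordinates. Then $z_k\in B_Y$ has $k$ disjoint restrictions of norm more than $\eps/3$. For $Y=X^*$ the lower estimate shows that $\eps_k(X)\to0$, that is, $\Sz(X)\le\omega$. For $Y=X$ we get $kM(\eps/3)\lesssim1$, so $\eps_k(X^*)\lesssim1/\varphi(k)$.

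Conversely, let $t$ satisfy $kM(t)=1$, so that $t\asymp1/\varphi(k)$. The vectors $t\one_A$ with $|A|\le k$ lie in $B_X$, and the unit vectors are weakly null. By induction $t\one_A\in s_{t/2}^{k-|A|}(B_X)$, so $\eps_k(X^*)\ge t/2$. Theorem \ref{main} now gives $c_X(T_{2^k}^\omega)\asymp\varphi(k)$.
\end{proof}

\end{document}
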